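# The optimal order of linearization for homogenized nonlinear elasticity close to stress-free joints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic hyperelastic composites with measurable coefficients whose prestrain is close to a stress-free joint. Neukamm and Richter showed that the homogenized stored energy has a quadratic expansion with an unquantified remainder. We determine how far the expansion extends. For every $p>2$, Taylor expansion and homogenization commute with a remainder of order $p$ if and only if the linearized cell problem is well posed in $L^p$. This always holds for some $p>2$. Examples show that the remainder can be exactly of order $p$, and that the single-cell formula can fail arbitrarily close to the identity. For boundary value problems we obtain linearization rates that are uniform over all microstructures, periodic or not. We also prove geometric rigidity and Korn's inequality for all stress-free joints, without any injectivity assumption on the potential.

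**Keywords:** nonlinear elasticity, homogenization, linearization, prestrain, stress-free joint, Meyers estimate, single-cell formula, geometric rigidity.

**MSC-2020:** 35B27; 49J45; 74B20; 74Q05; 30C65.

## 1 Introduction

A composite whose constituents have different natural states is usually stressed in every configuration. The stress-free joints of James [Jam86] are the exception: their prestrain is a gradient $A=Da$. We consider small perturbations of such joints, described by
$$W^B(y,F):=W\big(y,\,FA(y)^{-1}(I-B(y))\big).\tag{1.1}$$
Here $W(y,\cdot)$ is minimal and non-degenerate at $SO(d)$, and $B$ is a small incremental prestrain. If all data are periodic with cell $Y=[0,1)^d$, the effective energy is given by the multi-cell formula [Mül87]
$$W^B_{\rm hom}:=\inf_{k\in\mathbb N}W^B_k,\qquad W^B_k(F):=\inf_{\varphi\in W^{1,\infty}_{\rm per}(kY)}\frac1{k^d}\int_{kY}W^B(y,F+D\varphi)\,dy .\tag{1.2}$$
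Let $\bar A$ be the mean of $A$. Neukamm and Richter [NR24, Theorem 3.2] proved that, for $G$ and $B$ of order $h$,
$$W^B_{\rm hom}\big((I+G)\bar A\big)=P_2(G,B)+o(h^2),\tag{1.3}$$
where $P_2$ is the homogenized energy of linear elasticity. They also proved the corresponding $\Gamma$-convergence results. No rate is obtained there.

We ask how accurate (1.3) is and whether it can be continued. Our main result, Theorem 3.2, is the expansion
$$W^B_{\rm hom}\big((I+G)\bar A\big)=\sum_{2\le j<p}P_j(G,B)+O\big((|G|+\|B\|_{L^p})^p\big).\tag{1.4}$$
The polynomials $P_j$ are computed from linear problems on a single cell. The expansion holds whenever $W$ has a Taylor expansion of order $p$ and the linearized cell problem is well posed in $L^p$. The latter condition is also necessary, and it always holds for some $p>2$. We assume no regularity in $y$ and no growth condition from above.

One might hope for more, namely that $W_{\rm hom}$ is smooth near $SO(d)$ and equal to $W_1$ there. Theorem 4.2 shows that both statements are false for measurable coefficients.

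The same method applies to boundary value problems. Theorem 3.4 bounds the linearization error by a power of $h$, with a constant that does not depend on the microstructure. It relies on Theorem 3.5, which removes the piecewise Bilipschitz hypothesis from the rigidity estimate of [NR24].

**Methods and related work.** Linearization by $\Gamma$-convergence originates in [DNP02] and rests on the rigidity estimate of [FJM02]. Without prestrain, (1.3) is due to Müller and Neukamm [MN11]. Non-periodic and multi-well versions are in [GN11, JS14]. These results are qualitative.

The closest quantitative results are those of Neukamm and Schäffner [NS18, NS19]. For smooth or suitably piecewise smooth microstructures, without prestrain and with growth of order at least $d$ from below, they prove that $W_{\rm hom}=W_1\in C^3$ near $SO(d)$. They use a convex lower bound in the spirit of [CDKM06], together with Lipschitz estimates for the correctors. Such estimates fail in our setting. Earlier counterexamples to the single-cell formula [Mül87, BG10] concern a fixed finite strain.

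We compare an arbitrary deformation pointwise with a truncated formal power series, and absorb the non-convexity by geometric rigidity. Comparisons of global minimizers with small-strain solutions appear in [Zha91], and rigidity is used for this purpose in [SS19]. The new difficulty is that our comparison field is unbounded. That $n$ correctors determine the energy to order $2n+1$ is Wigner's rule from perturbation theory. We use Lipschitz truncation [AF84], and derive Meyers' estimate [Mey63] from it as in [Lew93].

For $A=I$, Korn's inequality and geometric rigidity on John domains are known, see [DRS10] and the introduction of [HM26]. Mixed growth estimates were introduced in [CDM14]. We combine the topology of quasiregular maps with Lerner's oscillation formula [Ler10].

### 1.1 Notation

Throughout, $d\ge2$ and $\mathbb M:=\mathbb R^{d\times d}$ carries the Frobenius norm. We write $\delta(F):=\operatorname{dist}(F,SO(d))$. Integrals and norms $\|\cdot\|_q$ over $kY$ are normalized to total mass one, except in (1.2). Domains are bounded, open and connected. The constants $c,C>0$ may change from line to line. We omit the space variable when no confusion can arise.

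## 2 Modeling of prestrained composites

Fix $0<\alpha\le\beta$, $\rho\in(0,1)$ and $L\ge1$.

**Definition 2.1 (Materials).** Let $m\ge2$ be an integer. Let $\omega(x,s)$ be measurable in $x$ and non-decreasing in $s$, with $\omega(x,0+)=0$ and $\min(s,1)\le\omega(x,s)\le1$. A Carathéodory function $W(x,F)$ with values in $[0,\infty]$ is of *type* $(m,\omega)$ if:

- **(W1)** $W(x,RF)=W(x,F)$ for all $R\in SO(d)$.
- **(W2)** $W(x,F)\ge\alpha\,\delta(F)^2$ for all $F$, and $W(x,F)\le\beta\,\delta(F)^2$ if $\delta(F)\le\rho$.
- **(W3)** There is $T=T_2+\dots+T_m$, where $T_j(x,\cdot)$ is a $j$-homogeneous polynomial with $|T_j(x,Z)|\le\beta|Z|^j$, such that
$$|W(x,I+Z)-T(x,Z)|\le\beta|Z|^m\omega(x,|Z|)\qquad\text{for }|Z|\le\rho .$$

For real $p>2$, we say that $W$ is of *order* $p$ if this holds with $m=\lceil p\rceil-1$ and $\omega=\min(s,1)^{p-m}$.

The materials of [NR24] are those with $m=2$. A density with uniform $C^3$ bounds near $I$ is of order $p$ for all $2<p\le3$. We write $Q(Z):=T_2(Z)=\mathbb LZ:Z$ with $\mathbb L$ symmetric. By (W2),
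$$\alpha|\operatorname{sym}Z|^2\le Q(Z)\le\beta|\operatorname{sym}Z|^2.$$

**Definition 2.2 (Stress-free joints).** For $U\subset\mathbb R^d$ open, $A\in\mathrm{SFJ}_L(U)$ means that $A=Da$ for a locally Lipschitz map $a$, and that $\det A>0$ and $|A|,|A^{-1}|\le L$ a.e.

In the *periodic setting*, $A\in \mathrm{SFJ}_L(\mathbb R^d)$, and $A$, $W$, $\omega$, $B$ are $Y$-periodic. Then $A-\bar A$ is the gradient of a periodic Lipschitz map, and $\det\bar A=\int_Y\det A\ge L^{-d}$. Put
$$\mathcal V_k:=\{D\varphi A^{-1}:\varphi\in H^1_{\rm per}(kY)\},\qquad \mathcal E(X):=\int W\big((I+X)(I-B)\big).$$
Then $W^B_k((I+G)\bar A)$ is the infimum of $\mathcal E$ over the bounded fields in $G+\mathcal V_k$.

Let $\mathcal V=\mathcal V_1$. For $\sigma\in L^2$, let $\mathcal S\sigma\in\mathcal V$ solve the linearized cell problem
$$\int\mathbb L\,\mathcal S\sigma:\zeta=\int\sigma:\zeta\qquad\text{for all }\zeta\in\mathcal V.$$
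It is uniquely solvable by Korn's inequality. We call the composite **$p$-regular** if $\mathcal S$ is bounded on $L^p$. This property depends only on $Q$ and $A$.

**Definition 2.3 (Correctors and effective polynomials).** Put $n:=\lfloor m/2\rfloor$ and $\tau(X,B):=T(X-B-XB)$. For $X(t)=\sum_{i=1}^nt^iX_i$, expand
$$\tau(X(t),tB)=\sum_{j\ge2}t^jw_j,\qquad \partial_X\tau(X(t),tB)=\sum_{i\ge1}t^i\sigma_i .$$
Then $\sigma_1=2\mathbb L(X_1-B)$. For $2\le i\le n$ we have $\sigma_i=2\mathbb LX_i+\Theta_i$, where $\Theta_i$ is a polynomial in $B,X_1,\dots,X_{i-1}$. The *correctors* are
$$X_1:=G+\mathcal S\big(\mathbb L(B-G)\big),\qquad X_i:=-\tfrac12\mathcal S\Theta_i\quad(2\le i\le n),$$
so that $\sigma_1,\dots,\sigma_n$ are orthogonal to $\mathcal V$. We set
$$\hat X:=\sum_{i=1}^nX_i,\qquad M:=|G|+|B|+\sum_{i=1}^n|X_i|^{1/i},\qquad P_j:=\int w_j,\qquad P:=\sum_{j=2}^mP_j .$$

We have $|\Theta_i|\le C(|B|+\sum_{l<i}|X_l|^{1/l})^i$. The hypothesis "$M\in L^m$" means that successively $X_i\in L^{m/i}$. This ensures that each $\Theta_i$ lies in $L^2$ and each $w_j$, $j\le m$, in $L^1$. For $m=2$ and bounded data it is automatic.

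The first two polynomials are
$$P_2=\int Q(X_1-B),\qquad P_3=\int T_3(X_1-B)-2\,\mathbb L(X_1-B):X_1B .$$
By [NR24, Lemmas 3.4, 3.6 and 3.7], there is a symmetric matrix $B_{\rm hom}$, depending linearly and boundedly on $B\in L^2$, such that
$$P_2(G,B)=P_2(B_{\rm hom},B)+P_2(G-B_{\rm hom},0),\qquad P_2(G,0)\ge c|\operatorname{sym}G|^2.\tag{2.1}$$

## 3 Main results

### 3.1 Expansion of the homogenized stored energy function

We work in the periodic setting.

**Theorem 3.1 (Expansion with explicit remainder).** *Let $W$ be of type $(m,\omega)$. There are $c,C>0$, depending only on $d,m,\alpha,\beta,\rho,L$, with the following property. Suppose that $|G|+\|B\|_\infty\le c$ and $M\in L^m$, and put*
$$\mathcal R:=\int_YM^m\,\omega(y,CM)\,dy .$$
*Then*
$$P-C\mathcal R\ \le\ W^B_{\rm hom}\big((I+G)\bar A\big)\ \le\ W^B_1\big((I+G)\bar A\big)\ \le\ P+C\mathcal R .\tag{3.1}$$
*Moreover, for all $k$ and all $X\in G+\mathcal V_k$,*
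$$\mathcal E(X)\ge P+c\|X-\hat X\|_2^2-C\mathcal R .\tag{3.2}$$
(Proved in Section 5.3.)

Take $m=2$, and replace $G,B$ by $hG,hB_h$, with $B_h$ convergent in $L^2$ and $h\|B_h\|_\infty\to0$. Then $(M/h)^2$ is uniformly integrable, so $\mathcal R=o(h^2)$. This recovers (1.3).

**Theorem 3.2 (The optimal order).**

*(a) There is $p_0\in(2,3]$, depending only on $d,\alpha,\beta,L$, such that every composite is $p$-regular for $2<p\le p_0$. The norm of $\mathcal S$ is bounded in terms of the same constants.*

*(b) Let $p>2$, let $W$ be of order $p$, and put $W':=W+\min(\delta^2,\delta^p)$. The following are equivalent.*

1. *The composite is $p$-regular.*
2. *For every material $\tilde W$ of order $p$ with quadratic term $Q$, there are $c,C>0$ such that, for $|G|+\|B\|_\infty\le c$,*
$$\big|\tilde W^B_{\rm hom}((I+G)\bar A)-P(G,B)\big|\le C(|G|+\|B\|_p)^p,\tag{3.3}$$
*where the function $P$ depends on $\tilde W$ only through its Taylor polynomial $T$.*
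3. *$(W')^B_{\rm hom}(\bar A)-W^B_{\rm hom}(\bar A)\le C\|B\|_p^p$ for all $B$ that are small in $L^\infty$.*

*In this case one can take $P$ from Definition 2.3, and (3.3) also holds for the single-cell energy $\tilde W_1^B$.* (Proved in Section 5.3.)

Thus every composite with a $C^3$ material law satisfies (1.3) with a power rate. If $\mathbb L/\det A$ is continuous, the composite is $p$-regular for all $p$. Indeed, the potential $a$ is Bilipschitz [NR24, Proposition 2.5], and in the variable $z=a(y)$ the cell problem is an elliptic system with continuous coefficients. For smooth $W$, (1.4) then holds to every order, however rough $A$ is.

The next result quantifies [NR24, Corollary 3.3].

**Corollary 3.3 (Ground states).** *Let $2<p\le4$, let $W$ be of order $p$, and let the composite be $p$-regular. Let $\|B\|_\infty$ be small and suppose that $W^B_{\rm hom}(F)\le\inf W^B_{\rm hom}+\|B\|_p^p$. Then, for some $R\in SO(d)$,*
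$$|F-R(I+B_{\rm hom})\bar A|\le C\|B\|_p^{p/2}.$$
(Proved in Section 5.3.)

### 3.2 Linearization of the integral functionals

Let $\Omega$ be a Lipschitz domain. Let $\Gamma\subset\partial\Omega$ be closed and non-empty, and assume that for some $c_\Gamma>0$,
$$\mathcal H^{d-1}(\{z\in\Gamma:|z-x|<r\})\ge c_\Gamma r^{d-1}\qquad(x\in\Gamma,\ 0<r\le1).\tag{3.4}$$
This condition is not assumed in [NR24]. We need it to truncate without changing boundary values.

For Lipschitz $g$, let $H^1_{\Gamma,g}$ be the $H^1$-closure of the Lipschitz maps that equal $g$ on $\Gamma$. Let $A\in\mathrm{SFJ}_L(\Omega)$ and $B\in L^\infty$. No periodicity is assumed. On $H^1_{\Gamma,g}$ define
$$\mathcal I^h(u):=\frac1{h^2}\int_\Omega W\big(x,(I+hDuA^{-1})(I-hB)\big),\qquad \mathcal I^{\rm lin}(u):=\int_\Omega Q(x,DuA^{-1}-B),$$
and let $u^*$ be the minimizer of $\mathcal I^{\rm lin}$.

**Theorem 3.4 (Uniform linearization).**

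*(a) There is $p_0\in(2,3]$ with the following property. Let $2<p\le p_0$, let $W$ be of order $p$, and let $h(\|Dg\|_\infty+\|B\|_\infty)\le c$. Put $\Lambda:=\|Dg\|_p+\|B\|_p$. Then*
$$|\inf\mathcal I^h-\min\mathcal I^{\rm lin}|\le Ch^{p-2}\Lambda^p,$$
$$\|u-u^*\|_{H^1}^2\le C\big(\mathcal I^h(u)-\inf\mathcal I^h\big)+Ch^{p-2}\Lambda^p\qquad\text{for all }u\in H^1_{\Gamma,g}.$$
*The constants $p_0,c,C$ depend only on $\alpha,\beta,\rho,L,\Omega,\Gamma$. The second estimate holds for every $p\in(2,4]$ if $\|Du^*\|_p$ is added to $\Lambda$.*

*(b) Let $(W_j,A_j,B_j)$ be any sequence with common constants, with $W_j$ of type $(2,\omega)$ for a fixed $\omega=\omega(s)$. Let $h_j\to0$ and $h_j\|B_j\|_\infty\to0$, and let $|B_j|^2$ be uniformly integrable. Then $\mathcal I_j^{h_j}$ and $\mathcal I_j^{\rm lin}$ are equi-coercive, and they have the same lower and upper $\Gamma$-limits with respect to weak convergence in $H^1$.* (Proved in Section 5.4.)

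For $\varepsilon$-periodic composites, the estimates in (a) are therefore uniform in $\varepsilon$.

### 3.3 Geometric rigidity and Korn's inequality for all stress-free joints

A domain $U$ is a *$J$-John domain* if there is $x_0\in U$ such that every $x\in U$ can be joined to $x_0$ by a curve in $U$ whose points $z$ satisfy $|z-x|\le J\operatorname{dist}(z,\partial U)$. Lipschitz domains and bounded connected Jones domains are John domains.

**Theorem 3.5 (Rigidity).** *Let $U$ be a $J$-John domain, $A\in \mathrm{SFJ}_L(U)$ and $1<p\le q<\infty$. Let $\mathcal K$ be either $SO(d)$ or the space of skew-symmetric matrices. Suppose that $u\in W^{1,1}_{\rm loc}(U)$ and $\operatorname{dist}(DuA^{-1},\mathcal K)\le f+g$ with $f,g\ge0$. Then there are $R\in\mathcal K$ and $\tilde f,\tilde g\ge0$ such that*
$$|DuA^{-1}-R|\le\tilde f+\tilde g,\qquad\|\tilde f\|_p\le C\|f\|_p,\qquad\|\tilde g\|_q\le C\|g\|_q,$$
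*where $C=C(d,J,L,p,q)$.* (Proved in Section 5.1.)

**Corollary 3.6 (Boundary values).** *Let $\Omega$ be a Lipschitz domain, $\Gamma\subset\partial\Omega$ with $\mathcal H^{d-1}(\Gamma)>0$, and $1<p<\infty$. There is $C=C(\Omega,\Gamma,L,p)$ such that, for all $A\in \mathrm{SFJ}_L(\Omega)$ and all $v\in W^{1,p}(\Omega)$ vanishing on $\Gamma$,*
$$\|v\|_{W^{1,p}}\le C\min\big\{\|\operatorname{sym}(DvA^{-1})\|_p,\ \|\delta(I+DvA^{-1})\|_p\big\}.$$
(Proved in Section 5.1.)

Korn's inequality fails for general bounded coefficients [Pom03]. Lankeit, Neff and Pauly [LNP13, Section 2] conjectured that it holds if the curl of the coefficient is integrable. Corollary 3.6 proves the case of gradient fields. For these, the kernel of $\operatorname{sym}(DvA^{-1})$ was identified in [ALR04].

## 4 Example: Radially anisotropic inclusions

In this section $A=I$ and $B=0$. We use neutral inclusions with a radial singularity of the type found in [Mey63, DG68].

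Fix $p>2$ and put $\nu:=d/p$. An *inclusion* is a ball $\mathcal B\Subset(\frac14,\frac34)^d$, with centre $y_0$ and radius $\ell$, together with a number $r_0\in[0,1)$. Write $r=|y-y_0|/\ell$ and $e=(y-y_0)/|y-y_0|$. Its *core* is $\mathcal C=\{r<r_0\}$.

Given inclusions with disjoint closures, we define two symmetric fields. Put $E=\Sigma=I$ outside the inclusions, and $E=\Sigma=r_0^{-\nu}I$ in each core. For $r_0<r<1$ put
$$E=r^{-\nu}(I-\nu\,e\otimes e),\qquad \Sigma=r^{-\nu}\Big(I-\frac{\nu}{d-1}(I-e\otimes e)\Big).$$
There $\Sigma:E=(d-2\nu)r^{-2\nu}>0$. Hence
$$Q(y,Z):=\frac{(\Sigma:Z)^2}{\Sigma:E}+|\operatorname{sym}Z|^2-\frac{(E:Z)^2}{|E|^2}$$
is comparable to $|\operatorname{sym}Z|^2$, with constants depending only on $d$ and $p$. It satisfies $\mathbb LE=\Sigma$.

Let $\chi(F)\in[0,1]$ be a smooth function of $\delta(F)^2$ that equals $1$ for $\delta\le\frac14$ and $0$ for $\delta\ge\frac12$. Set
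$$W^\circ(y,F):=\chi(F)\,Q\big(y,\sqrt{F^TF}-I\big)+(1-\chi(F))(1+|F|^{2d}).$$
This material is smooth in $F$ and of every order. Its constants do not depend on the inclusions.

**Lemma 4.1.** *For finitely many inclusions, $G=tI$ and any $m$, the correctors of $W^\circ$ are $X_1=tE$ and $X_i=0$ for $i\ge2$. Moreover, $P=t^2\int_Y\Sigma:E=d\,t^2$.* (Proved in Section 5.5.)

**Theorem 4.2 (Sharpness).**

*(a) For every non-integer $p>2$ there is a periodic material $W$, smooth in $F$ and of every order, such that*
$$c\,t^p\le W_{\rm hom}((1+t)I)-d\,t^2\le C\,t^p\qquad\text{for small }t>0 .$$
*For this material and $m=\lceil p\rceil-1$, $\omega=\min(s,1)$, the remainder $\mathcal R$ in Theorem 3.1 is of order $t^p$.*

*(b) There are a periodic material $W$ of every order and numbers $t_j\to0$ such that*
$$W_{\rm hom}((1+t_j)I)<W_1((1+t_j)I)\qquad\text{for all }j.$$
(Proved in Section 5.5.)

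By (a), the remainder in Theorem 3.1 is attained, and $W_{\rm hom}$ need not have a Taylor expansion beyond order $p$. For $p<3$ it is not $C^3$ near $I$.

Both materials satisfy the growth condition of [NS18]. The one in (b) takes the value $+\infty$, which is allowed in [NS18, NR24]. We do not decide whether (b) can occur for finite-valued or polyconvex materials.

## 5 Proofs

### 5.1 Rigidity. Proofs of Theorem 3.5 and Corollary 3.6

We use three known results.

- **(F1)** For $1<s<\infty$ and $v$ defined on a ball, $\min_{R\in\mathcal K}\|Dv-R\|_s\le C(d,s)\|\operatorname{dist}(Dv,\mathcal K)\|_s$. This is Korn's inequality or geometric rigidity [FJM02, CDM14].
- **(F2)** A non-constant quasiregular map on a domain is discrete, open and sense-preserving. Hence the number of preimages of a point in a relatively compact subdomain is at most the degree, whenever the degree is defined. The set where the map is a local homeomorphism is open, connected and of full measure. Local inverses are quasiconformal. See [Ric93, Chapters I and II] and [Väi66].
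- **(F3)** Let $\phi$ be measurable on a cube $S_0$, with median $\phi_0$. There are dyadic subcubes $S$, containing pairwise disjoint sets of measure at least $|S|/2$, such that $|\phi-\phi_0|\le2\sum_S\operatorname{osc}(\phi,S)1_S$ a.e. Here $\operatorname{osc}(\phi,S)$ is the infimum of all $t$ such that, for some constant $b$, $|\phi-b|>t$ on at most the fraction $2^{-d-2}$ of $S$. See [Ler10] and, for this form, [Hyt14].

Fix $s\in(1,p)$. Write $F=DuA^{-1}$, $\varrho=\operatorname{dist}(F,\mathcal K)$ and $\langle\varrho\rangle_S=(|S|^{-1}\int_S\varrho^s)^{1/s}$.

**Lemma 5.1.** *For $\lambda\in(0,1)$ there is $C=C(d,L,s,\lambda)$ such that every open cube $S\subset U$ admits $R_S\in\mathcal K$ with*
$$|\{x\in S:|F-R_S|>C\langle\varrho\rangle_S\}|\le\lambda|S| .$$

*Proof.* By scaling, $S$ is the unit cube. Suppose that the claim fails with $C=j$ for $A_j=Da_j$ and $u_j$. After adding constants and passing to a subsequence, $a_j\to a$ uniformly. Then $|Da|\le L$, and $\det Da\ge L^{-d}$ by weak continuity of the determinant. Thus $a$ is quasiregular and non-constant. Let $O\subset S$ be the set where it is a local homeomorphism.

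For $x\in O$ choose balls $x\in\mathcal B_x\subset\mathcal B'_x\Subset S$ and $\mathcal D_x$ such that $a$ is injective on $\overline{\mathcal B'_x}$, $\overline{\mathcal D_x}\cap a(\partial\mathcal B_x')=\emptyset$ and $a(\overline{\mathcal B_x})\subset\mathcal D_x$. For large $j$, we have $a_j(\mathcal B_x)\subset\mathcal D_x$, and $a_j|_{\mathcal B_x'}$ has degree one at every point of $\mathcal D_x$. By (F2), it has an inverse $b_j$ on $\mathcal D_x$. This inverse is $L$-Lipschitz, since $Db_j=A_j^{-1}\circ b_j$ and $\mathcal D_x$ is convex. We apply (F1) to $u_j\circ b_j$ and change variables. This gives $R_{j,x}\in\mathcal K$ with
$$\|F_j-R_{j,x}\|_{L^s(\mathcal B_x)}\le C\langle\varrho_j\rangle_S .$$

Since $O$ is connected and of full measure, finitely many balls $\mathcal B_x$ have a connected union of measure greater than $1-\lambda/2$. Comparing the matrices $R_{j,x}$ on the overlaps gives the same estimate on the union, with a single matrix and a constant independent of $j$. Chebyshev's inequality yields a contradiction for large $j$. ∎

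*Proof of Theorem 3.5.* **Step 1 – Pointwise bound.** Take a Whitney decomposition $\mathcal W$ of $U$, and put $S^*=\frac98S$. If two cubes $S,S'\in\mathcal W$ touch, then $S^*\cap S'^*$ occupies a fixed fraction of both enlarged cubes. We use Lemma 5.1 with $\lambda=\lambda(d)$ small. It has three consequences:

- For touching cubes, $|R_{S^*}-R_{S'^*}|\le C(\langle\varrho\rangle_{S^*}+\langle\varrho\rangle_{S'^*})$.
- The entrywise median of $F$ on $S\in\mathcal W$ is within $C\langle\varrho\rangle_{S^*}$ of $R_{S^*}$.
- Each entry of $F$ has oscillation at most $C\langle\varrho\rangle_S$ on every cube $S\subset U$.

Let $R=R_{S_0^*}$, where $x_0\in S_0\in\mathcal W$. A John curve from $x$ to $x_0$ provides a chain of distinct touching Whitney cubes $S$. Each satisfies $x\in\Lambda S$, with $\Lambda=\Lambda(d,J)$. We sum along this chain and apply (F3) to each entry of $F$ in each Whitney cube. This gives
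$$|F-R|\le C\sum_{l=0}^{d^2}\ \sum_{S\in\mathcal F_l}\langle\varrho\rangle_S1_{\Lambda S}\quad\text{a.e. in }U.$$
Here $\mathcal F_0=\{S^*:S\in\mathcal W\}$. In each family $\mathcal F_l$, the cubes $S$ contain pairwise disjoint sets $E_S$ with $|E_S|\ge2^{-d}|S|$.

**Step 2 – Integration.** We have $\langle\varrho\rangle_S\le\langle f\rangle_S+\langle g\rangle_S$. Define $\tilde f$ and $\tilde g$ by the right-hand side above, with $f$ and $g$ in place of $\varrho$. Let $\mathcal M$ be the maximal operator, and extend $f$ by zero. For $\phi\ge0$,
$$\int\phi\sum_{S\in\mathcal F_l}\langle f\rangle_S1_{\Lambda S}\le C\sum_S\int_{E_S}(\mathcal Mf^s)^{1/s}\,\mathcal M\phi\le C\|f\|_p\|\phi\|_{p'} .$$
Hence $\|\tilde f\|_p\le C\|f\|_p$. The bound for $\tilde g$ follows in the same way. ∎

*Proof of Corollary 3.6.* **Step 1 – The potential does not collapse $\Gamma$.** Let $\Pi$ be an orthogonal projection of rank two, and let $b$ lie in its range. We claim that
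$$\int_\Gamma|\Pi a-b|\,d\mathcal H^{d-1}\ge c(\Omega,\Gamma,L)>0.\tag{5.1}$$
The field $\psi(z)=(\Pi z-b)(|\Pi z-b|^2+\eta^2)^{-1/2}$ satisfies $|\psi|\le1$ and $\operatorname{div}\psi\ge(|\Pi z-b|^2+\eta^2)^{-1/2}$. Piola's identity reads
$$\operatorname{div}\big(\operatorname{adj}(Da)\,\psi(a)\big)=\det Da\;(\operatorname{div}\psi)(a).$$
We test it with $\min(1,j\operatorname{dist}(\cdot,\partial\Omega))$, whose gradient is bounded in $L^1$. Letting $j\to\infty$ and $\eta\to0$, we find
$$\int_\Omega\frac{dx}{|\Pi a-b|}\le C(\Omega,L).$$

The maps $\Pi a-b$ are uniformly Lipschitz on $\overline\Omega$. If (5.1) failed, a sequence of them would converge uniformly to a Lipschitz map $w$ that vanishes a.e. on $\Gamma$. Fatou's lemma would give $\int_\Omega|w|^{-1}<\infty$. But in a boundary chart, $|w(x+te_d)|\le Ct$ for all $x$ in a subset of $\Gamma$ of positive measure. So the integral diverges, and (5.1) holds.

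**Step 2 – Conclusion.** Let $\epsilon$ be either of the two norms on the right-hand side of the corollary. Theorem 3.5, applied to $v$ or to $a+v$, gives $\|DvA^{-1}-H\|_p\le C\epsilon$. Here $H$ is skew-symmetric, or $H=R-I$ with $R\in SO(d)$. The Poincaré and trace inequalities for $v-Ha$ give $\int_\Gamma|Ha-b_0|\le C\epsilon$ for some $b_0\in\mathbb R^d$.

In both cases $H$ is normal, and it has an invariant plane on which it acts as a similarity with factor $\|H\|_{\rm op}$. With $\Pi$ the projection onto this plane, $|Hz-b_0|\ge\|H\|_{\rm op}|\Pi z-b|$ for a suitable $b$. By (5.1), $|H|\le C\epsilon$. Hence $\|Dv\|_p\le C\epsilon$, and Poincaré's inequality completes the proof. ∎

### 5.2 An abstract expansion

Let $U$ be a finite measure space and $K\ge1$. Let $\mathcal V\subset L^2(U;\mathbb M)$ be a closed subspace with the following properties.

- **(H1)** $\|\zeta\|_2\le K\|\delta(I+\zeta)\|_2$ for all $\zeta\in\mathcal V$.
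- **(H2)** For $\zeta\in\mathcal V$ and $\lambda>0$ there is $\zeta^\lambda\in\mathcal V$ with
$$|\zeta^\lambda|\le K\lambda,\qquad|\{\zeta^\lambda\ne\zeta\}|\le\frac K\lambda\int_{\{|\zeta|>\lambda\}}|\zeta|.$$

Applying (H1) to $t\zeta$ and letting $t\to0$ gives Korn's inequality $\|\zeta\|_2\le K\|\operatorname{sym}\zeta\|_2$. Thus $\mathcal S$ is defined, and so are $\mathcal E$ and the quantities of Definition 2.3, now for fields $G,B\in L^\infty$. From (H2) we obtain
$$\|\zeta-\zeta^\lambda\|_2^2\le C\int_{\{|\zeta|>\lambda\}}|\zeta|^2.\tag{5.2}$$

**Proposition 5.2.** *Let $W$ be of type $(m,\omega)$. There are $c,C$, depending only on $d,m,\alpha,\beta,\rho,K$, such that the following holds if $\|G\|_\infty+\|B\|_\infty\le c$ and $M\in L^m$. With $\mathcal R=\int M^m\omega(x,CM)$:*

*(a) $\mathcal E(X)\ge P+c\|X-\hat X\|_2^2-C\mathcal R$ for all $X\in G+\mathcal V$.*

*(b) Some bounded $X\in G+\mathcal V$ satisfies $\mathcal E(X)\le P+C\mathcal R$.*

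*Proof.* Put $w=\sum_{j=2}^mw_j$, $\sigma=\sum_{i=1}^n\sigma_i$ and $N=M+M^{m/2}$. Since $|B|\le M$ and $|X_i|\le M^i$, we have $|w_j|\le CM^j$ and $|\sigma_i|\le CM^i$. Therefore
$$|G|+|B|+|\hat X|+|\sigma|\le CN,\qquad|w|\le CN^2.$$
At a fixed point $x$, define for $\zeta\in\mathbb M$
$$\Delta(\zeta):=W\big((I+\hat X+\zeta)(I-B)\big)-w-\sigma:\zeta,\qquad s:=\max(M,|\zeta|).$$
Since $\sigma\perp\mathcal V$,
$$\mathcal E(\hat X+\zeta)-P=\int\Delta(\zeta)\qquad\text{for }\zeta\in\mathcal V.\tag{5.3}$$

**Step 1 – Small strains.** Put $C_1=2n+3$ and $r=\rho/C_1$, and let $s\le r$. Then $(I+\hat X+\zeta)(I-B)$ is within $C_1s$ of $I$. By (W3), its energy differs from $\tau(\hat X+\zeta,B)$ by at most $Cs^m\omega(C_1s)$. Moreover,
$$|\tau(\hat X,B)-w|\le CM^{m+1},\qquad|\partial_X\tau(\hat X,B)-\sigma|\le CM^{n+1}.$$
The second-order Taylor remainder of $\tau(\cdot,B)$ at $\hat X$ is $Q(\zeta)+O(s|\zeta|^2)$. Hence
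$$|\Delta(\zeta)-Q(\zeta)|\le C\big(s|\zeta|^2+M^{n+1}|\zeta|+M^{m+1}+s^m\omega(C_1s)\big).$$

Let $\theta=\omega$ if $m=2$, and $\theta(s)=\min(s,1)$ if $m\ge3$. We use $2n+2\ge m+1$, Young's inequality and $M\le\omega(M)$. For $0<\eta\le1$ and $s\le r$, this gives
$$|\Delta(\zeta)-Q(\zeta)|\le C\big(\eta+\theta(C_1s)\big)|\zeta|^2+C\eta^{-1}M^m\omega(C_1M).\tag{5.4}$$

**Step 2 – A pointwise lower bound.** Let $0<\eta<r$ and $|B|\le\eta$. We claim that for all $\zeta\in\mathbb M$,
$$\Delta(\zeta)\ge\tfrac\alpha2\delta(I+\zeta)^2-C\eta|\zeta|^2-C_\eta M^m\omega(C_1M/\eta),\tag{5.5}$$
where $C$ does not depend on $\eta$.

Suppose first that $\theta(C_1s)\le\eta$. Then $s\le\eta$. The bound $\delta(I+\zeta)\le|\operatorname{sym}\zeta|+C|\zeta|^2$ gives $Q(\zeta)\ge\frac\alpha2\delta(I+\zeta)^2-C|\zeta|^4$. So (5.5) follows from (5.4).

Suppose now that $\theta(C_1s)>\eta$. The matrix $(I+\hat X+\zeta)(I-B)$ is within $CN+\eta|\zeta|$ of $I+\zeta$. By (W2) and Young's inequality,
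$$\Delta(\zeta)\ge\tfrac\alpha2\delta(I+\zeta)^2-C\eta|\zeta|^2-C\eta^{-1}N^2 .$$
To bound the last term we distinguish three cases.

- If $M\ge1$, then $N^2\le4M^m=4M^m\omega(M)$.
- If $M<1$ and $M\le\eta|\zeta|$, then $\eta^{-1}N^2\le4\eta|\zeta|^2$.
- If $\eta|\zeta|<M<1$, then $s\le M/\eta$, and so $\theta(C_1M/\eta)>\eta$. For $m=2$ this gives $N^2\le4\eta^{-1}M^2\omega(C_1M/\eta)$. For $m\ge3$ it gives $M\ge\eta^2/C_1$, and hence $N^2\le C_\eta M^m\omega(M)$.

This proves (5.5). We integrate it with $\zeta=X-\hat X\in\mathcal V$ and use (5.3) and (H1). For $\eta$ small, the term $C\eta\|\zeta\|_2^2$ is absorbed, and (a) follows.

**Step 3 – Upper bound.** Let $\xi=\hat X-G\in\mathcal V$, $X=G+\xi^\lambda$ and $\zeta=\xi^\lambda-\xi$. Fix $\lambda$ and $c$ so small that $(I+X)(I-B)$ is within $\rho$ of $I$. Its energy density is then at most $\beta$.

Since $|\xi|\le CN$, the function $M$ is bounded below on $\{|\xi|>\lambda\}$. Hence $|\xi|^2\le CM^m\omega(M)$ there, and (5.2) gives $\|\zeta\|_2^2\le C\mathcal R$.

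By (5.3), it remains to show that $\Delta(\zeta)\le C|\zeta|^2+CM^m\omega(C_1M)$. For $s\le r$, this follows from (5.4). For $s>r$, we have $\Delta(\zeta)\le C(1+N^2)+|\zeta|^2$. If $M>r$, then $1+N^2\le CM^m\omega(M)$. Otherwise $|\zeta|>r$, and $1+N^2\le C|\zeta|^2$. ∎

**Lemma 5.3 (Meyers' estimate).** *There are $p_0\in(2,3]$ and $C$, depending only on $\alpha,\beta,K$, such that $\|\mathcal S\sigma\|_p\le C\|\sigma\|_p$ for $2<p\le p_0$.*

*Proof.* Let $\xi=\mathcal S\sigma$. The field $\zeta=\xi-\xi^\lambda$ vanishes outside $E_\lambda=\{\xi^\lambda\ne\xi\}$. By Korn's inequality, $c\|\zeta\|_2^2\le\int(\sigma-\mathbb L\xi^\lambda):\zeta$. Hence $\|\zeta\|_2^2\le C\int_{E_\lambda}(|\sigma|^2+\lambda^2)$. Where $|\xi|>2K\lambda$, we have $|\xi|\le2|\zeta|$. Thus, by (H2),
$$\int_{\{|\xi|>2K\lambda\}}|\xi|^2\le C\lambda\int_{\{|\xi|>\lambda\}}|\xi|+C\int_{\{|\sigma|>\lambda\}}|\sigma|^2 .$$
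Put $\epsilon=p-2\le1$. Multiply by $\epsilon\lambda^{\epsilon-1}$ and integrate over $\lambda\in(0,\Lambda)$. The finite quantity $J_\Lambda=\int|\xi|^2\min(|\xi|,\Lambda)^\epsilon$ then satisfies $J_\Lambda\le C\epsilon J_\Lambda+C\|\sigma\|_p^p$. For small $\epsilon$ we absorb the first term and let $\Lambda\to\infty$. ∎

### 5.3 The periodic case. Proofs of Theorems 3.1 and 3.2 and Corollary 3.3

**Lemma 5.4.** *The spaces $\mathcal V_k$ satisfy (H1) and (H2) with $K=K(d,L)$. The space $\mathcal V_\Gamma:=\{DvA^{-1}:v\in H^1_{\Gamma,0}\}$ satisfies them with $K=K(\Omega,\Gamma,L)$.*

*Proof.* **Step 1 – (H1).** For $\mathcal V_\Gamma$ this is Corollary 3.6. For $\zeta=D\varphi A^{-1}\in\mathcal V_k$ and $F\in\mathbb M$, apply Theorem 3.5 to $Fa+\varphi$ on $kY$. It gives $R\in SO(d)$ with $\|F+\zeta-R\|_2\le C\|\delta(F+\zeta)\|_2$. The mean of $(F+\zeta-R)A$ is $(F-R)\bar A$. Hence
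$$\delta(F)+\|\zeta\|_2\le C\|\delta(F+\zeta)\|_2 .\tag{5.6}$$
The choice $F=I$ gives (H1). The same argument with skew-symmetric matrices gives
$$\|\zeta\|_q\le C_q\|\operatorname{sym}\zeta\|_q\qquad(\zeta\in\mathcal V_1,\ 1<q<\infty).\tag{5.7}$$

**Step 2 – (H2).** Let $\zeta=DvA^{-1}$. Let $\mathsf m$ be the maximal function of $|Dv|$, taken on the torus or after extension by zero outside $\Omega$. Telescoping Poincaré's inequality over dyadic balls gives, outside a null set,
$$|v(x)-v(y)|\le C|x-y|\big(\mathsf m(x)+\mathsf m(y)\big).$$
In the case of $\mathcal V_\Gamma$, let $\Omega_r$ be the intersection of $\Omega$ with a ball of radius $r$ centred on $\Gamma$. The trace and Poincaré inequalities and (3.4) give $\int_{\Omega_r}|v|\le Cr\int_{\Omega_{Cr}}|Dv|$. Telescoping then yields $|v(x)|\le C\operatorname{dist}(x,\Gamma)\,\mathsf m(x)$.

Hence $v$, restricted to $\{\mathsf m\le2L\lambda\}$ and set to zero on $\Gamma$, is $C\lambda$-Lipschitz. Let $v^\lambda$ be a Lipschitz extension, and put $\zeta^\lambda=Dv^\lambda A^{-1}$. The weak-type estimate
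$$|\{\mathsf m>2L\lambda\}|\le\frac C\lambda\int_{\{|Dv|>L\lambda\}}|Dv|$$
and the bound $|Dv|\le L|\zeta|$ give (H2). ∎

*Proof of Theorem 3.1.* A $Y$-periodic field that is orthogonal to $\mathcal V_1$ is orthogonal to every $\mathcal V_k$. To see this, average the test function over integer translations. So the correctors, $P$ and $\mathcal R$ are the same for all $k$. Proposition 5.2(a) for every $k$ gives (3.2) and the lower bound in (3.1). Part (b) for $k=1$ gives the upper bound. ∎

*Proof of Theorem 3.2.* Part (a) follows from Lemmas 5.3 and 5.4. We turn to (b).

**Step 1 – (1) implies (2), and (2) implies (3).** By interpolation, $\mathcal S$ is bounded on $L^q$ for $2\le q\le p$. Put $t=|G|+\|B\|_p$. Since $p/i\ge2$ for $i\le n$, induction gives $\|X_i\|_{p/i}\le Ct^i$. Therefore $\mathcal R\le C\|M\|_p^p\le Ct^p$, and Theorem 3.1 yields (2), also for the single-cell energy. Since $W'$ is of order $p$ and has the same Taylor polynomial as $W$, (2) implies (3).

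**Step 2 – (3) implies the estimate for symmetric data.** Fix a bounded field $B$ and put $X_1=\mathcal S(\mathbb LB)$. For small $t>0$, choose $k_t$ and a bounded $X^t\in\mathcal V_{k_t}$ whose $W'$-energy, with prestrain $tB$, is at most $(W')^{tB}_{\rm hom}(\bar A)+t^{p+1}$. Its $W$-energy is at least $W^{tB}_{\rm hom}(\bar A)$. With $\delta_t:=\delta((I+X^t)(I-tB))$, assumption (3) therefore gives
$$\int_{k_tY}\min(\delta_t^2,\delta_t^p)\le Ct^p\|B\|_p^p+t^{p+1}.$$

Theorem 3.1 with $m=2$, applied to $W'$, gives $\|X^t-tX_1\|_2=o(t)$. Hence
$$\big\|\delta_t/t-|\operatorname{sym}(X_1-B)|\big\|_2\to0.$$
For fixed $\Lambda$ and $t\Lambda\le1$, we have $\min(\delta_t^2,\delta_t^p)\ge t^p\min(\delta_t/t,\Lambda)^p$. We let $t\to0$ and then $\Lambda\to\infty$. This gives $\|\operatorname{sym}(X_1-B)\|_p\le C\|B\|_p$.

By (5.7), it follows that $\|\mathcal S\sigma\|_p\le C\|\sigma\|_p$ for all bounded symmetric $\sigma$. By approximation and Fatou's lemma, this extends to all symmetric $\sigma\in L^p$.

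**Step 3 – General data.** Let $\sigma\in L^p$. By (5.7) with $q=p'$, we have $|\int\sigma:\zeta|\le C\|\sigma\|_p\|\operatorname{sym}\zeta\|_{p'}$ on $\mathcal V_1$. The Hahn–Banach theorem gives a symmetric $\tilde\sigma$ with the same action on $\mathcal V_1$ and $\|\tilde\sigma\|_p\le C\|\sigma\|_p$. Since $\mathcal S\sigma=\mathcal S\tilde\sigma$, (1) follows. ∎

*Proof of Corollary 3.3.* Put $t=\|B\|_p$. For $|B|\le\frac12$ and every matrix $H$,
$$\delta(H)\le2\,\delta(H(I-B))+2\sqrt d\,|B| .\tag{5.8}$$
With (5.6) and (W2), this gives $\delta(F\bar A^{-1})^2\le C(W^B_{\rm hom}(F)+t^2)$. Also $W^B_{\rm hom}(\bar A)\le\int W(I-B)\le Ct^2$. Hence $F=R(I+G)\bar A$ with $R\in SO(d)$, $G$ symmetric and $|G|\le Ct$.

By (W1), we may discard $R$. We compare (3.3) at $G$ and at $B_{\rm hom}$. If $p>3$, the cubic terms differ by at most $Ct^2|G-B_{\rm hom}|$. By (2.1),
$$c|G-B_{\rm hom}|^2\le Ct^p+Ct^2|G-B_{\rm hom}| .$$
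Since $p\le4$, the claim follows. ∎

### 5.4 The functionals. Proof of Theorem 3.4

**Step 1 – Proof of (a).** Apply Proposition 5.2 to $\mathcal V_\Gamma$, with $G=hDgA^{-1}$ and with $hB$ in place of $B$. For $p\le4$ we have $n=1$, and so $\hat X=X_1=hDu^*A^{-1}$. Moreover,
$$\mathcal R\le Ch^p\big(\|Dg\|_p+\|B\|_p+\|Du^*\|_p\big)^p .$$
Parts (a) and (b) of the proposition together give the estimate for $u-u^*$. If $p\le p_0$, then $P=h^2\min\mathcal I^{\rm lin}$, and Lemma 5.3 gives $\|Du^*\|_p\le C\Lambda$. This proves both estimates.

**Step 2 – Proof of (b).** Equi-coercivity follows from (W2), (5.8) and Corollary 3.6.

Let $(u_j)$ be bounded in $H^1_{\Gamma,g}$, and put $\zeta_j=D(u_j-g)A_j^{-1}$. Since
$$\int_0^\infty\int_{\{|\zeta_j|>\lambda\}}|\zeta_j|\,dx\,d\lambda=\|\zeta_j\|_2^2,$$
there are $\lambda_j\in[h_j^{-1/4},h_j^{-1/2}]$ with $\lambda_j\int_{\{|\zeta_j|>\lambda_j\}}|\zeta_j|\to0$. Let $\tilde u_j\in H^1_{\Gamma,g}$ correspond to $\zeta_j^{\lambda_j}$, and put $E_j=\{D\tilde u_j\ne Du_j\}$. By (H2), $\lambda_j^2|E_j|\to0$. By (5.2), $(\tilde u_j)$ is bounded in $H^1$. It follows that $\tilde u_j-u_j\rightharpoonup0$.

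Since $h_j\|D\tilde u_j\|_\infty+h_j\|B_j\|_\infty\to0$, (W3) gives $\mathcal I_j^{h_j}(\tilde u_j)-\mathcal I_j^{\rm lin}(\tilde u_j)\to0$. On $E_j$, both energy densities of $\tilde u_j$ are at most $C(\lambda_j^2+|B_j|^2)$, and the integral of this over $E_j$ tends to zero. Therefore
$$\max\{\mathcal I_j^{h_j}(\tilde u_j),\mathcal I_j^{\rm lin}(\tilde u_j)\}\le\min\{\mathcal I_j^{h_j}(u_j),\mathcal I_j^{\rm lin}(u_j)\}+o(1).$$
So the lower and upper $\Gamma$-limits of the two sequences coincide. ∎

### 5.5 The examples. Proofs of Lemma 4.1 and Theorem 4.2

*Proof of Lemma 4.1.* In each inclusion, $E-I$ is the gradient of $(\max(r,r_0)^{-\nu}-1)(y-y_0)$. This map lies in $H^1_0(\mathcal B)$ because $\nu<d/2$.

For $r_0<r<1$, the radial and tangential eigenvalues of $\Sigma$ satisfy $\Sigma_r'+(d-1)(\Sigma_r-\Sigma_\theta)/r=0$. The traction $\Sigma e$ is continuous at $r=r_0$ and at $r=1$. If $r_0=0$, the flux through small spheres tends to zero, since $\nu<d-1$. Thus $\operatorname{div}\Sigma=0$, and $X_1=tE$. The divergence theorem gives $\int_{\mathcal B}\Sigma:E=d|\mathcal B|$, and so $\int_Y\Sigma:E=d$.

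Let $F=I+sE$ with $s|E|\le\frac14$. Then $W^\circ(F)=s^2\Sigma:E$. We claim that $DW^\circ(F)=2s\Sigma$. The two sides agree in symmetric directions. Both vanish in the directions $HF$ with $H$ skew-symmetric, by (W1) and because $\Sigma$ commutes with $F$. These directions together span $\mathbb M$, which proves the claim.

Consequently $T(sE)=s^2\Sigma:E$ and $DT(sE)=2s\Sigma$. So all higher correctors vanish, and $w_j=0$ for $j\ge3$. ∎

*Proof of Theorem 4.2(a).* Take one inclusion with $r_0=0$. Then $|\{|E|>\lambda\}|$ is a constant multiple of $\lambda^{-p}$ for large $\lambda$. Let $m<p<m+1$ and $\omega=\min(s,1)$. By Lemma 4.1, $M\in L^m$, and $\mathcal R$ is comparable to $t^p$.

Let $0<\gamma\le\frac1{12}$. Let $\vartheta\ge0$ be a smooth function of $\delta^2$ that equals $0$ for $\delta\le\gamma$ and $\gamma^2$ for $\delta\ge2\gamma$. Put $W=W^\circ+\vartheta$. It has the same Taylor polynomials as $W^\circ$, so (3.1) gives the upper bound.

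For the lower bound we apply (3.2) to $W^\circ$, whose constants do not depend on $\gamma$. For every $X\in tI+\mathcal V_k$,
$$\int W(I+X)\ge d\,t^2-Ct^p+\int\big(c|X-tE|^2+\vartheta(I+X)\big).$$
For small $t$, the set $\{3\gamma\le t|E|\le\frac12\}$ has measure at least $c(t/\gamma)^p$. On this set $\delta(I+tE)\ge3\gamma$. Hence, at each of its points, $|X-tE|\ge\gamma$ or $\delta(I+X)\ge2\gamma$. In both cases the last integrand is at least $c\gamma^2$. Therefore
$$W_{\rm hom}((1+t)I)\ge d\,t^2+(c\gamma^{2-p}-C)\,t^p .$$
It suffices to choose $\gamma$ small. ∎

*Proof of Theorem 4.2(b).* We place in each core a material with two incompatible wells, in the sense of [BJ15]. A switch between the wells creates a concave kink in $W_1$, which lamination removes. The incompatibility of such kinks with rank-one convexity is also the mechanism behind [BKK00].

We take $p=5/2$. A small number $\epsilon=\epsilon(d)>0$ will be fixed in Step 2. For $0<\varsigma\le\epsilon/4$, let $\mathcal K_0$ and $\mathcal K_1$ be the open $\varsigma$-neighbourhoods of $SO(d)$ and $(1+\epsilon)SO(d)$.

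**Step 1 – Incompatibility.** We claim that for $\varsigma$ small, a Lipschitz map on a ball with gradient in $\mathcal K_0\cup\mathcal K_1$ a.e. uses only one of the two sets.

Suppose that both sets are used. By moving a small ball between two density points, we find a ball in which each is used on exactly half of the volume. If this happens for a sequence $\varsigma\to0$, rescaling gives maps $u_l\overset*\rightharpoonup u$ on the unit ball with $|Du_l|^d-d^{d/2}\det Du_l\to0$ uniformly. By weak continuity of the determinant,
$$\lim_l\int|Du_l|^d=d^{d/2}\int\det Du\le\int|Du|^d .$$
So $Du_l\to Du$ strongly in $L^d$. Hence $Du$ lies in $SO(d)$ on half of the ball and in $(1+\epsilon)SO(d)$ on the other half. But a Lipschitz map with conformal gradient is smooth, by the Liouville–Reshetnyak theorem, or by Weyl's lemma if $d=2$. This contradiction proves the claim.

Fix such a $\varsigma$. Let $V:\mathbb M\to[0,\infty]$ be continuous and frame indifferent, equal to $0$ within distance $\varsigma/2$ of the two wells, and equal to $+\infty$ outside $\mathcal K_0\cup\mathcal K_1$. We construct inclusions $\mathcal B_j$ inductively, with cores $\mathcal C_j$, factors $\kappa_j=r_{0,j}^{-\nu}\to\infty$ and numbers $\mu_j\ge0$. At stage $j$ the material is
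$$W^{[j]}:=W^\circ+\sum_{i\le j}1_{\mathcal C_i}(y)\big(V(F)+\mu_i1_{\mathcal K_1}(F)\big),$$
where $W^\circ$ is built from the first $j$ inclusions.

**Step 2 – The two branches cross.** Let the earlier inclusions and the ball $\mathcal B_j$ be given. Note that $|\mathcal C_j|=|\mathcal B_j|\kappa_j^{-5/2}$. For $l=0,1$, let $\Psi_l(F)$ be the single-cell energy with $\mu_j=0$, restricted to competitors whose gradient lies in $\mathcal K_l$ on $\mathcal C_j$. By Step 1,
$$\Psi:=W^{[j]}_1=\min\big(\Psi_0,\ \Psi_1+\mu_j|\mathcal C_j|\big).$$
Clearly $\Psi_0(I)=0\le\Psi_1(I)$.

Put $t^*=\epsilon/\kappa_j$. The field $I+t^*E$ equals $(1+\epsilon)I$ on $\mathcal C_j$. For large $\kappa_j$, it is within $\varsigma/2$ of $I$ on the earlier cores, and $t^*|E|\le C\epsilon\le\frac14$ everywhere. Hence $\Psi_1((1+t^*)I)\le d\,(t^*)^2$.

A competitor for $\Psi_0$ differs from this field by at least $\epsilon$ on $\mathcal C_j$. We apply (3.2) to $W^\circ$, with $m=2$ and $\omega=\min(s,1)$. Since $\int_{\mathcal B_j}|E|^3\le C\kappa_j^3|\mathcal C_j|$, we obtain
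$$\Psi_0((1+t^*)I)\ge d\,(t^*)^2+(c\epsilon^2-C\epsilon^3)|\mathcal C_j|-C'\epsilon^3\kappa_j^{-3}.$$
Here $c$ and $C$ depend only on $d$, and $C'$ depends on the earlier inclusions. We fix $\epsilon<c/(2C)$ and then take $\kappa_j$ large. This gives $\Psi_0>\Psi_1$ at $(1+t^*)I$.

**Step 3 – A kink.** Choose a linear map $F\mapsto\varphi_F\in W^{1,\infty}_{\rm per}(Y)$ with $F+D\varphi_F=0$ on all $j$ cores. Write competitors as $F+D\varphi_F+D\varphi$. Then the constraints and the energy in the cores do not depend on $F$. For $F$ in a bounded set, only those $\varphi$ in a bounded subset of $W^{1,2d}$ matter. For these, the energy outside the cores has uniformly bounded second derivatives in $F$. Hence $\Psi_0$ and $\Psi_1$ are finite and locally semiconcave.

In particular, both are Lipschitz along the segment $(1+t)I$, $0\le t\le t^*$. By Step 2 there is $t_j\in(0,t^*)$ at which $\Psi_0>\Psi_1$, and at which both restrictions are differentiable with different derivatives. Put $F_j=(1+t_j)I$ and
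$$\mu_j:=(\Psi_0-\Psi_1)(F_j)/|\mathcal C_j|.$$
Semiconcavity gives supergradients $\Xi_0\ne\Xi_1$ with
$$\Psi(F_j+H)\le\Psi(F_j)+\Xi_l:H+C|H|^2\qquad(l=0,1,\ |H|\le1).$$
Choose a small matrix $H=b\otimes e_i$ with $(\Xi_0-\Xi_1):H+2C|H|^2<0$. Then
$$\Psi(F_j+H)+\Psi(F_j-H)<2\Psi(F_j).$$

On $2kY$, use a nearly optimal single-cell competitor for $F_j+H$ where $0<y_i<k$, and one for $F_j-H$ where $k<y_i<2k$. Their affine parts join continuously. We cut off their periodic parts within distance $\frac18$ of the planes $y_i\in k\mathbb Z$. These strips contain no cores, so the cost is $O(1/k)$. For large $k$, we obtain a Lipschitz competitor $\phi_j$ at $F_j$ whose mean energy is strictly less than $\Psi(F_j)$.

**Step 4 – Passage to the limit.** Choose a ball $\mathcal O_j\Subset(\frac14,\frac34)^d$ whose double avoids $\mathcal B_1,\dots,\mathcal B_j$. For $j\ge2$, we also require this double to lie in $\mathcal O_{j-1}$. All later inclusions are placed in $\mathcal O_j$. Let $W=\lim_jW^{[j]}$. It satisfies $W\ge W^\circ$, with equality for $\delta\le\varsigma/2$. Hence it is a material of every order.

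The possible densities $W^\circ(y,\cdot)$ differ from each other by a bounded amount. Thus $W\ge W^{[j]}-C1_{\mathcal O_j}$ on $Y$, and
$$W_1(F_j)\ge W_1^{[j]}(F_j)-C|\mathcal O_j|.$$
On the other hand, we can modify $\phi_j$ in the translates of $2\mathcal O_j$ so that its gradient is $I$ in the translates of $\mathcal O_j$. The modified gradient is bounded independently of $\mathcal O_j$. Its $W$-energy therefore exceeds the $W^{[j]}$-energy of $\phi_j$ by at most $C_j|\mathcal O_j|$.

If each $\mathcal O_j$ is chosen small enough, the strict inequality of Step 3 persists. Thus $W_{\rm hom}(F_j)<W_1(F_j)$ for all $j$, and $t_j\le\epsilon/\kappa_j\to0$. ∎
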